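\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rank{\operatorname{rank}}
\def\R{\mathcal{R}}
\def\C{\mathcal{C}}

\begin{document}
\title{Galois-Closed Subspaces and Their Applications to Matrix Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rigidity of a matrix is the number of entries that must be changed to bring its rank down to a given value. Babai and Kivva showed that it can shrink by a factor $3/2-o(1)$ when the new entries may come from an extension field, and left open how large the gap can be. This paper determines the gap up to a constant factor, using the fact that the kernel of a matrix over the base field is Galois-closed. If $s$ changes suffice over an extension, then $s^2$ changes suffice over the base field, and $\Omega(s^2)$ can be necessary over every field that is not algebraically closed. For example, some rational $n\times n$ matrices reach rank $n/2$ after $n$ complex changes but need $n^2/16$ rational changes.

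We then give two results in which no extension is needed. Over any field, a Kronecker product of order $n$ with factors of order at most $D$ reaches rank $O(n^{1-c/\log D})$ after $n^{\varepsilon}$ changes in each row and column, where $c>0$ depends only on $\varepsilon$. Earlier exponents were inverse polynomial in $D$ at best. With the same number of changes, every Toeplitz matrix reaches rank $n^{1-c/\log\log n}$ over $\mathbb{R}$ and $\mathbb{C}$, and rank $n^{1-c/(\log\log n\,\log\log\log n)}$ over any field of positive characteristic.
\end{abstract}

\section{Introduction}
\textit{Matrix rigidity} was introduced by Valiant \cite{Valiant} as a route to lower bounds for linear circuits. Let $A$ be a matrix over a field $F$, and let $L\supseteq F$ be a field. The rigidity $\R_L(A,r)$ is the least number of nonzero entries of a matrix $S$ over $L$ with $\rank(A+S)\le r$. A family of $n\times n$ matrices is called \textit{Valiant-rigid} over $L$ if $\R_L(A,\varepsilon n)\ge n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$.

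Many natural candidates have turned out not to be Valiant-rigid. Alman and Williams \cite{AW} proved this for the Walsh--Hadamard matrices. Dvir and Liu \cite{DL} proved it for Fourier, circulant and Toeplitz matrices. Alman \cite{Alman} and Kivva \cite{Kivva} treated Kronecker products of small matrices.

The rank of a matrix does not depend on the field, but its rigidity may. The decompositions in \cite{DL} use roots of unity, so they do not apply to a rational matrix whose changes must be rational. This led Babai and Kivva \cite{BK} to compare the \textit{strict} rigidity $\R_F$ with the \textit{absolute} rigidity, in which any extension is allowed. They gave the first separation, by a factor $3/2-o(1)$.

\subsection{Our Aims and Motivations}
Our first aim is to find the largest possible gap between strict and absolute rigidity. Our second aim is to obtain upper bounds that hold over the field of definition itself.

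We phrase our argument in the language of Kurihara, Matsumoto and Uyematsu \cite{KMU}. In secure network coding, the code is linear over an extension field, while the wiretapper observes linear combinations over the base field. Hence the wiretapper can only choose a \textit{Galois-closed} subspace, that is, one with a basis over the base field. The leakage is governed by the intersections of the code with such subspaces, and these can be far smaller than its intersections with arbitrary subspaces.

Rigidity has the same asymmetry. Over an extension, the kernel of $A+S$ can be any subspace, for instance an eigenspace of $A$. Over the base field, it must be Galois-closed. We choose $A$ with a large eigenspace that is far from being Galois-closed.

\subsection{Our Contributions}
The main result is Theorem~\ref{thm:gap}. Let $E=F(\theta)$ have degree $m\ge2$ over $F$, and let $m$ divide $n$. It gives a matrix $J\in F^{n\times n}$ with
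\begin{align*}
\R_E(J,n-n/m)&\le n,\\
\R_F(J,n-n/m)&=\Omega_m(n^2).
\end{align*}
The lower bound stays quadratic at rank $0.99n$. Since $\R_F\le\R_L^2$ always holds (Proposition~\ref{prop:square}), the gap is determined up to a constant factor.

One may try to amplify this example by Kronecker powers, so that it becomes non-rigid in Valiant's sense over $E$ only. Theorem~\ref{thm:kron} shows that this fails. Every Kronecker product whose factors have order $n^{o(1)}$ is non-rigid over its own field.

Theorem~\ref{thm:toep} combines that result with the Galois closure to obtain new bounds for Toeplitz matrices.

\begin{table*}
\centering
\caption{Comparison with earlier work. The last three rows allow $n^\varepsilon$ changes in each row and column, for fixed $\varepsilon>0$.}
\label{tab}
\begin{tabular}{|l||l|l|}
\hline
Quantity & Earlier work & This paper\\
\hline\hline
Largest $\R_F$ given $\R_L\le s$ & at least $(3/2-o(1))s$ \cite{BK} & $\Theta(s^2)$\\
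\hline
Rank $n^{1-\gamma}$ for products of $d\times d$ factors & $1/\gamma$ nearly linear in $d$ \cite{Kivva} & $1/\gamma=O(\log d)$\\
\hline
Rank of Toeplitz matrices over $\mathbb{C}$ & $n/\exp((\log n)^{\alpha})$ with $\alpha<1/2$ \cite{DL} & $n^{1-c/\log\log n}$\\
\hline
Rank of Toeplitz matrices over $\mathbb{F}_q$ & no smaller than the entry above \cite{DL} & $n^{1-c/(\log\log n\,\log\log\log n)}$\\
\hline
\end{tabular}
\end{table*}

\subsection{Difference Between Our Results and Earlier Work}
Table~\ref{tab} summarizes the comparison. Lowering the rank by subtracting an eigenvalue is a familiar trick. Counting parameters to prove rigidity goes back to \cite{Valiant}, and it is also used in \cite{BK}. A plain parameter count cannot succeed for our matrices, because it does not see the field. The new ingredient is Lemma~\ref{lem:witness}. It turns the rationality of a kernel into an open condition, to which a count does apply.

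For Kronecker products we follow the plan of \cite{Alman,Kivva}: factor each matrix into simple matrices, and apply a concentration inequality to the Kronecker product of the simple ones. There, the number of simple matrices grows with the order of the factor. We use nine, whatever the order. For Toeplitz matrices, the reduction to a Fourier matrix of squarefree order and the descent from a finite extension are as in \cite{DL}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts on Galois-closed subspaces. Section~\ref{sec:gap} determines the gap. Sections~\ref{sec:kron} and \ref{sec:toep} treat Kronecker products and Toeplitz matrices, and Section~\ref{sec:conc} lists what remains open. A factorization lemma is proved in the Appendix.

\section{Galois-Closed Subspaces and Their Properties}\label{sec:prelim}

\subsection{Notations and Preliminaries}
Throughout, $E$ is an extension of $F$ of finite degree $m$. Logarithms are natural unless a base is shown.

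\begin{definition}[Decomposable Matrix]
A square matrix $A$ is \textit{$(r,t)$-decomposable over $L$} if $A=B+S$, where $B$ and $S$ are matrices over $L$, $\rank B\le r$, and $S$ has at most $t$ nonzero entries in each row and each column.
\end{definition}

For $A$ of order $n$, this implies $\R_L(A,r)\le nt$. The property is preserved by permuting rows or columns and by passing to square submatrices. The next lemma is standard \cite{DL,Alman}.

\begin{lemma}\label{lem:prod}
If $A_i$ is $(r_i,t_i)$-decomposable over $L$ for $i=1,2$, then $A_1A_2$ is $(r_1+r_2,t_1t_2)$-decomposable over $L$.
\end{lemma}
\begin{IEEEproof}
With $A_i=B_i+S_i$, we have $A_1A_2=(B_1A_2+S_1B_2)+S_1S_2$.
\end{IEEEproof}

\subsection{Definitions}
\begin{definition}[Galois-Closed Subspace]
An $E$-subspace $V\subseteq E^n$ is \textit{Galois-closed} if it has a basis in $F^n$. We write $\Gamma_j$ for the set of such subspaces of dimension $j$.
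\end{definition}

For $E/F=\mathbb{F}_{q^m}/\mathbb{F}_q$, these are the subspaces fixed by the Frobenius map \cite{Stich}. We keep the name even when $E/F$ is not Galois. The kernel in $E^n$ of a matrix over $F$ is Galois-closed.

\begin{definition}[Intersection Profile \cite{KMU}]
For $E$-linear codes $\C_2\subsetneq\C_1\subseteq E^n$, the relative dimension/intersection profile is
\[
K_{R,j}(\C_1,\C_2)=\max_{V\in\Gamma_j}\{\dim(\C_1\cap V)-\dim(\C_2\cap V)\}.
\]
\end{definition}

\subsection{Basic Properties}
The first lemma is the source of the lower bound.

\begin{lemma}\label{lem:profile}
Let $n=mh$ and $m\ge2$. Let $\pi:F^n\to E^h$ be an $F$-linear bijection, let $\tilde\pi:E^n\to E^h$ be its $E$-linear extension, and put $\C=\ker\tilde\pi$. Then
\[
K_{R,j}(\C,\{0\})\le j-\lceil j/m\rceil .
\]
Consequently, every $V\in\Gamma_j$ contains $\lceil j/m\rceil$ vectors of $F^n$ whose images under $\pi$ are linearly independent over $E$.
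\end{lemma}
\begin{IEEEproof}
Take a basis of $V$ in $F^n$. Its image under $\pi$ is independent over $F$ and spans $\tilde\pi(V)$ over $E$. Thus
\[
j-\dim(\C\cap V)=\dim_E\tilde\pi(V)\ge j/m .
\]
The required vectors can be selected from that basis.
\end{IEEEproof}

The second lemma bounds the Galois closure \cite{Stich,KMU}. Its consequence for rigidity is known \cite{DL}.

\begin{lemma}\label{lem:descent}
Every subspace $V\subseteq E^n$ lies in a Galois-closed subspace of dimension at most $m\dim V$. If a matrix over $F$ is $(r,t)$-decomposable over $E$, then it is $(mr,t)$-decomposable over $F$.
\end{lemma}
\begin{IEEEproof}
Expand each vector of a basis of $V$ in an $F$-basis of $E$. This gives $m\dim V$ vectors in $F^n$ whose $E$-span contains $V$.

Now let $A=B+S$ be a decomposition over $E$. Applying the first claim to the column space of $B$, write $B=GC$, where $G$ is a matrix over $F$ with at most $mr$ columns. Let $\tau:E\to F$ be $F$-linear with $\tau(1)=1$, and apply it entrywise. Then $A=G\tau(C)+\tau(S)$, and the support of $\tau(S)$ lies in that of $S$.
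\end{IEEEproof}

\section{The Gap Between Strict and Absolute Rigidity}\label{sec:gap}

\subsection{Description of the Matrices}
Let $E=F(\theta)$ with $m\ge2$, and let $n=mh$. Fix an $F$-linear bijection $\pi_0:F^n\to E^h$. Let $J_0\in F^{n\times n}$ be the matrix of multiplication by $\theta$, so that $\pi_0(J_0v)=\theta\,\pi_0(v)$. For $g\in\mathrm{GL}_n(F)$, define
\[
J_g=g^{-1}J_0\,g .
\]
When $F=\mathbb{R}$ and $\theta=\sqrt{-1}$, these are the real matrices whose square is $-I$.

\begin{theorem}\label{thm:gap}
The following statements hold.
\begin{enumerate}
\item Every $J_g$ is $(n-h,1)$-decomposable over $E$. In particular, $\R_E(J_g,n-h)\le n$.
\item If $F$ is infinite, there is a $g$ such that
\[
\R_F(J_g,n-j)\ge\lceil j/m\rceil^2\quad\text{for all }1\le j\le n .
\]
\item If $F$ is finite and $0<\eta<1$, there is a $\delta=\delta(\eta,m)>0$ such that
\[
\R_F(J_g,(1-\eta)n)\ge\delta n^2
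\]
for a $1-o(1)$ fraction of all $g$, as $n\to\infty$.
\end{enumerate}
\end{theorem}

For $F=\mathbb{Q}$ or $\mathbb{R}$, $\theta=\sqrt{-1}$ and $j=n/2$, we obtain
\[
\R_{\mathbb{C}}(J_g,n/2)\le n,\qquad \R_F(J_g,n/2)\ge n^2/16 .
\]

\subsection{Analysis of the Strict Rigidity}
We need two lemmas. The first is the only place where we use that the changes lie in $F$.

\begin{lemma}\label{lem:witness}
Suppose that $S\in F^{n\times n}$ satisfies $\rank(J_g+S)\le n-j$, and put $a=\lceil j/m\rceil$. Then there is a subspace $W\subseteq F^n$ such that
\begin{align}
&\dim W=a,\qquad \dim(W+SW)=2a,\label{eq:open}\\
&gSw=-J_0gw\quad\text{for all }w\in W.\label{eq:linear}
\end{align}
\end{lemma}
\begin{IEEEproof}
The bijection $\pi=\pi_0\circ g$ satisfies $\pi(J_gv)=\theta\,\pi(v)$. The kernel of $J_g+S$ in $E^n$ is Galois-closed and has dimension at least $j$. By Lemma~\ref{lem:profile}, it contains $w_1,\dots,w_a\in F^n$ such that $\pi(w_1),\dots,\pi(w_a)$ are independent over $E$. Let $W$ be the $F$-span of the $w_i$.

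Since $1$ and $\theta$ are independent over $F$, the $2a$ vectors $\pi(w_i)$ and $\theta\pi(w_i)$ are independent over $F$. Hence so are the vectors $w_i$ and $J_gw_i$. As $Sw=-J_gw$ on $W$, we get \eqref{eq:open}. Multiplying this identity by $g$ gives \eqref{eq:linear}.
\end{IEEEproof}

The change $S=-\theta I$ over $E$ has $W+SW=W$ for every $W$. Thus \eqref{eq:open} excludes it, even after we pass to the algebraic closure.

\begin{lemma}\label{lem:fiber}
Let $L\supseteq F$ be a field, and let $S\in L^{n\times n}$ and $W\subseteq L^n$ satisfy \eqref{eq:open}. The matrices $g\in L^{n\times n}$ that satisfy \eqref{eq:linear} form a linear space of dimension $n^2-an$.
\end{lemma}
\begin{IEEEproof}
Let $w_1,\dots,w_a$ be a basis of $W$. By \eqref{eq:open}, the vectors $w_i$ and $Sw_i$ are part of a basis of $L^n$. Condition \eqref{eq:linear} prescribes $g(Sw_i)$ in terms of $g(w_i)$. The values of $g$ on the other $n-a$ basis vectors are arbitrary.
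\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
1) The matrix $J_g$ is similar to a direct sum of $h$ companion matrices of the minimal polynomial of $\theta$. Each has $\theta$ as an eigenvalue, so $\rank(J_g-\theta I)\le n-h$.

2) Let $\bar F$ be an algebraic closure of $F$. Fix $1\le a\le h$ and a set $\Omega$ of fewer than $a^2$ matrix positions. Let $X_{a,\Omega}$ be the set of triples $(S,W,g)$ over $\bar F$ that satisfy \eqref{eq:open} and \eqref{eq:linear}, where $S$ is supported on $\Omega$. It is a locally closed subset of $\bar F^{\Omega}\times\mathrm{Gr}(a,n)\times\bar F^{n\times n}$, where $\mathrm{Gr}(a,n)$ is the Grassmannian. Projecting to $(S,W)$ and using Lemma~\ref{lem:fiber}, we get
\begin{align*}
\dim X_{a,\Omega}&\le|\Omega|+a(n-a)+n^2-an\\
&=n^2+|\Omega|-a^2<n^2 .
\end{align*}
Hence some nonzero polynomial over $\bar F$ in the entries of $g$ vanishes on $X_{a,\Omega}$.

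Multiply these finitely many polynomials together, and multiply the result by $\det g$. Since $F$ is infinite, the product is nonzero at some $g\in F^{n\times n}$. Suppose that $\R_F(J_g,n-j)<a^2$ with $a=\lceil j/m\rceil$. Then Lemma~\ref{lem:witness} puts $g$ in the projection of some $X_{a,\Omega}$, which is a contradiction.

3) Let $|F|=q$, $j=\lceil\eta n\rceil$ and $a=\lceil j/m\rceil\ge\eta n/m$. Let $H$ be the binary entropy function, in bits. Choose $0<\delta\le1/2$ with $H(\delta)+\delta\le\eta^2/(2m^2)$.

The number of matrices $S$ with at most $\delta n^2$ nonzero entries is at most
\[
2^{H(\delta)n^2}q^{\delta n^2}\le q^{a^2/2}.
\]
There are fewer than $4q^{a(n-a)}$ subspaces of dimension $a$ in $F^n$. By Lemmas~\ref{lem:witness} and \ref{lem:fiber}, the number of $g$ with $\R_F(J_g,n-j)\le\delta n^2$ is therefore at most
\[
q^{a^2/2}\cdot4q^{a(n-a)}\cdot q^{n^2-an}=4q^{n^2-a^2/2}.
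\]
As $|\mathrm{GL}_n(F)|>q^{n^2}/4$, their proportion is at most $16q^{-a^2/2}=o(1)$.
\end{IEEEproof}

\subsection{Matching Upper Bounds}
We now show that the gap cannot be larger. The proof uses the classical minimal rank completion of one block \cite{Woer}.

\begin{proposition}\label{prop:square}
For every matrix $A$ over $F$, every $r$, and every field $L\supseteq F$, we have $\R_F(A,r)\le\R_L(A,r)^2$.
\end{proposition}
\begin{IEEEproof}
Put $s=\R_L(A,r)$. After permuting rows and columns, an optimal change lies in a lower right block with at most $s$ rows and $s$ columns. Replace that block of $A$ by a variable block $X$.

By row and column operations over $F$, bring the upper left block to the form $\mathrm{diag}(I_\rho,0)$, and clear the rows and columns through $I_\rho$. The result is
\[
I_\rho\oplus\begin{bmatrix}0&P\\Q&X-X_0\end{bmatrix},
\]
where $P$, $Q$ and $X_0$ are matrices over $F$ that do not depend on $X$. For every $X$ over $L$, the rank is at least $\rho+\rank P+\rank Q$, and equality holds for $X=X_0$. So the choice $X=X_0$ gives rank at most $r$, with at most $s^2$ changes over $F$.
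\end{IEEEproof}

\begin{corollary}\label{cor:gap}
Suppose that $L$ contains an element outside $F$ that is algebraic over $F$. Then the largest value of $\R_F(A,r)$, over all matrices $A$ over $F$ and all $r$ with $\R_L(A,r)\le s$, is $\Theta(s^2)$ as $s\to\infty$.
\end{corollary}
\begin{IEEEproof}
The upper bound is Proposition~\ref{prop:square}. For the lower bound, let $\theta$ be the given element, and apply Theorem~\ref{thm:gap} with $h=\lfloor s/m\rfloor$. Take $j=h$ if $F$ is infinite, and $\eta=1/m$ if $F$ is finite.
\end{IEEEproof}

One can also keep the sparsity fixed and ask how much the rank must grow. For $t=1$, Theorem~\ref{thm:gap} with $m=2$ shows that any factor below $2$ can be insufficient. Over a perfect field, a factor of $5$ suffices, whatever the degree of the extension.

\begin{proposition}\label{prop:sparse}
Let $F$ be perfect. If a matrix $A$ over $F$ is $(r,t)$-decomposable over some extension, then it is $(r+4rt,t)$-decomposable over $F$.
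\end{proposition}
\begin{IEEEproof}
Once the support of $S$ is fixed, the condition $\rank(A-S)\le r$ is a polynomial system over $F$. By the Nullstellensatz, we may assume that $A=B+S$ over a finite Galois extension, with group $G$.

For $\sigma\in G$, the matrix $S^\sigma-S=B-B^\sigma$ has rank at most $2r$ and at most $t$ nonzero entries in each column. Its column space is spanned by at most $2r$ columns, so it has at most $2rt$ nonzero rows.

A row of $S$ that is not defined over $F$ is moved by at least half of the elements of $G$. Averaging over $G$ shows that there are at most $4rt$ such rows. Let $S'$ be obtained from $S$ by replacing them with zero rows. Then $S'$ is a matrix over $F$, and $\rank(A-S')\le r+4rt$.
\end{IEEEproof}

\section{Strict Non-Rigidity of Kronecker Products}\label{sec:kron}
The matrices $J_g$ are not sparse modulo small rank over $F$, because their large eigenspace is not Galois-closed. A matrix $I+N$ with $N^2=0$ has an eigenspace of at least half the dimension that is Galois-closed. This section reduces arbitrary Kronecker products to such matrices.

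\subsection{Products of Square-Zero Perturbations}
\begin{lemma}\label{lem:nil}
For $1\le a\le k$, let $N_a\in F^{d_a\times d_a}$ satisfy $N_a^2=0$ and $d_a\le D$. Put $n=d_1\cdots d_k$, and let $0<\delta<1$. Then $\bigotimes_a(I+N_a)$ is
\[
\bigl(2ne^{-\delta^2k/2},\ (eD/\delta)^{\delta k}\bigr)\text{-decomposable over }F .
\]
\end{lemma}
\begin{IEEEproof}
For $T\subseteq\{1,\dots,k\}$, let $N_T$ be the Kronecker product with $N_a$ in the positions $a\in T$ and $I$ elsewhere. Put $w=\delta k$. Then
\[
\bigotimes_a(I+N_a)=B+S,\quad B=\sum_{|T|>w}N_T,\quad S=\sum_{|T|\le w}N_T .
\]
Each row and column of $N_T$ has at most $D^{|T|}$ nonzero entries. For $S$, this number is therefore at most
\[
\sum_{i\le w}\binom ki D^i\le\Bigl(\frac D\delta\Bigr)^{w}\sum_{i=0}^k\binom ki\delta^i\le\Bigl(\frac{eD}\delta\Bigr)^{\delta k}.
\]

To bound $\rank B$, we change bases. If $N_a$ has rank $\rho$, then $F^{d_a}$ has a basis consisting of vectors $u_1,\dots,u_\rho$, their images $N_au_1,\dots,N_au_\rho$, and $d_a-2\rho$ further vectors of $\ker N_a$. Give these three kinds of vectors the weights $1$, $-1$ and $0$, respectively. The weight of a tensor product of basis vectors is the sum of the weights of its factors.

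The map $N_T$ sends a basis tensor either to zero or to a basis tensor whose weight is smaller by $2|T|$. Hence $B$ maps the span of the basis tensors of weight at most $w$ into the span of those of weight less than $-w$. So $\rank B$ is at most the number of basis tensors whose weight exceeds $w$ in absolute value.

The weight of a uniformly random basis tensor is a sum of $k$ independent variables, each with mean zero and values in $[-1,1]$. By Hoeffding's inequality \cite{Hoeff}, the number above is at most $2ne^{-w^2/(2k)}$.
\end{IEEEproof}

\subsection{Arbitrary Factors}
The next lemma is in the spirit of known results on products of unipotent matrices \cite{DV,WW}. We prove it for completeness.

\begin{lemma}\label{lem:factor}
Every square matrix over $F$ can be written as
\[
Z_1Z_2Z_3Z_4\,\Pi\,Z_5Z_6Z_7Z_8 ,
\]
where all nine matrices are over $F$, each $Z_i$ satisfies $(Z_i-I)^2=0$, and $\Pi$ has at most one nonzero entry in each row and column.
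\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{theorem}\label{thm:kron}
Let $M_1,\dots,M_k$ be square matrices of order at most $D$ over any field $F$. Let $M=M_1\otimes\cdots\otimes M_k$ have order $n$. For every $0<\delta<1$, the matrix $M$ is
\[
\bigl(16ne^{-\delta^2k/2},\ (eD/\delta)^{8\delta k}\bigr)\text{-decomposable over }F .
\]
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:factor} to each $M_a$. By the mixed product rule, $M$ is an ordinary product of nine Kronecker products. Eight of them satisfy the hypothesis of Lemma~\ref{lem:nil}, and the remaining one is $(0,1)$-decomposable. Lemma~\ref{lem:prod} finishes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:kron}
For every $\varepsilon>0$, there is a $c=c(\varepsilon)>0$ with the following property. Let $D\ge2$, and let $M$ be a Kronecker product of order $n$ whose factors are square matrices over $F$ of order at most $D$. Then $M$ is $(16n^{1-c/\log D},n^\varepsilon)$-decomposable over $F$.
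\end{corollary}
\begin{IEEEproof}
Choose $0<\delta<1$ with $16\delta(2+\log_2(e/\delta))\le\varepsilon$, and put $c=\delta^2/4$. If $n<D$, the rank bound exceeds $n$ and there is nothing to prove. So assume $\nu=\log_Dn\ge1$.

Collect consecutive factors into groups, closing a group as soon as its order reaches $D$. Every group has order at most $D^2$, and all but the last have order at least $D$. The number $k$ of groups thus satisfies $\nu/2\le k\le2\nu$.

Apply Theorem~\ref{thm:kron} to the groups. The rank is at most $16ne^{-\delta^2\nu/4}=16n^{1-c/\log D}$. The sparsity is at most
\[
(eD^2/\delta)^{16\delta\nu}=n^{16\delta(2+\log_D(e/\delta))}\le n^\varepsilon .
\]
\end{IEEEproof}

\begin{remark}
If $D=n^{o(1)}$, the rank in Corollary~\ref{cor:kron} is $o(n)$. Such Kronecker products are therefore never Valiant-rigid over their own field. This covers $J_g^{\otimes k}$ for $k\to\infty$, however fast the order of $J_g$ grows.
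\end{remark}

\section{An Application to Toeplitz Matrices}\label{sec:toep}

\subsection{Reduction to a Choice of Primes}
The rank saving in Corollary~\ref{cor:kron} is large enough to pay for a descent from an extension of small degree.

\begin{lemma}\label{lem:toep}
Let $\varepsilon>0$, $c=c(\varepsilon/4)$ and $2\le D\le n/2$. Let $\mathcal P$ be a set of primes, each at most $D$, whose product is at least $2n$. Suppose that an extension $E/F$ of degree at most $m$ contains a primitive $\ell$-th root of unity for every $\ell\in\mathcal P$. Then every $n\times n$ Toeplitz matrix over $F$ is
\[
\bigl(64mD\,n^{1-c/\log D},\ n^\varepsilon\bigr)\text{-decomposable over }F .
\]
\end{lemma}
\begin{IEEEproof}
Multiply distinct primes of $\mathcal P$ until the product $N$ first reaches $2n$. Then $2n\le N\le2nD\le n^2$. The Toeplitz matrix is a submatrix of an $N\times N$ circulant matrix $C$.

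The field $E$ contains a primitive $N$-th root of unity $\omega$. Put $\Phi=(\omega^{xy})_{x,y\in\mathbb{Z}/N}$. Then $\Phi^{-1}=N^{-1}(\omega^{-xy})$, and $C=\Phi\Delta\Phi^{-1}$ for a diagonal matrix $\Delta$ over $E$.

By the Chinese remainder theorem, $xy\equiv\sum_{\ell\mid N}e_\ell x_\ell y_\ell\pmod N$. Here $\ell$ runs over the prime divisors of $N$, the $e_\ell$ are the corresponding idempotents of $\mathbb{Z}/N$, and $x_\ell=x\bmod\ell$. So, up to permutations of rows and columns, $\Phi$ and $\Phi^{-1}$ are Kronecker products of matrices of the orders $\ell\mid N$. This is Good's factorization \cite{Good}.

By Corollary~\ref{cor:kron} and Lemma~\ref{lem:prod}, the matrix $C$ is $(32N^{1-c/\log D},N^{\varepsilon/2})$-decomposable over $E$. We have $N^{1-c/\log D}\le2Dn^{1-c/\log D}$ and $N^{\varepsilon/2}\le n^\varepsilon$. Pass to the Toeplitz submatrix and apply Lemma~\ref{lem:descent}.
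\end{IEEEproof}

\subsection{Bounds over the Field of Definition}
In positive characteristic we use the following theorem of Adleman, Pomerance and Rumely.

\begin{proposition}[\cite{APR}]\label{prop:apr}
There is an absolute constant $C_0$ such that, for every sufficiently large integer $x$, some positive integer $m\le(\log x)^{C_0\log\log\log x}$ has the following property. The product of the primes $\ell$ with $(\ell-1)\mid m$ exceeds $\sqrt x$.
\end{proposition}

\begin{theorem}\label{thm:toep}
For every $\varepsilon>0$, there is a $c'>0$ such that the following holds for all sufficiently large $n$. Every $n\times n$ Toeplitz matrix over $F$ is $(r,n^\varepsilon)$-decomposable over $F$, where
\begin{enumerate}
\item $r=n^{1-c'/\log\log n}$ if $F=\mathbb{R}$ or $\mathbb{C}$;
\item $r=n^{1-c'/(\log\log n\,\log\log\log n)}$ if $F$ has positive characteristic.
\end{enumerate}
The constant $c'$ and the threshold for $n$ depend only on $\varepsilon$.
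\end{theorem}
\begin{IEEEproof}
1) By Chebyshev's estimate, the product of all primes up to some $D=O(\log n)$ is at least $2n$. Apply Lemma~\ref{lem:toep} with $E=\mathbb{C}$ and $m=2$. The factor $64mD=O(\log n)$ is absorbed by decreasing the constant in the exponent.

2) Let $p$ be the characteristic. Take $m$ from Proposition~\ref{prop:apr} with $x=n^4$, and put $D=m+1$. Then
\[
\log D=O(\log\log n\,\log\log\log n).
\]
Let $\mathcal P$ consist of the primes $\ell\ne p$ with $(\ell-1)\mid m$. They are at most $D$, and their product exceeds $n^2/D\ge2n$.

By Fermat's little theorem, each $\ell\in\mathcal P$ divides $p^m-1$. So the compositum $E$ of $F$ and $\mathbb{F}_{p^m}$ contains the required roots of unity, and its degree over $F$ is at most $m$. Apply Lemma~\ref{lem:toep}. The logarithm of the factor $64mD$ is $O(\log D)$, which is $o(\log n/\log D)$, so this factor is again absorbed.
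\end{IEEEproof}

\begin{remark}
Circulant matrices are Toeplitz. The complex Fourier matrix of any order is Toeplitz up to scaling its rows and columns, because $\omega^{xy}=\zeta^{x^2}\zeta^{y^2}\zeta^{-(x-y)^2}$ when $\zeta^2=\omega$. Hence Theorem~\ref{thm:toep} covers both classes.
\end{remark}

\section{Conclusion}\label{sec:conc}
The kernel of a matrix over the base field is Galois-closed, and this one constraint can raise the rigidity from $n$ to $\Omega(n^2)$. That is the largest possible gap up to a constant factor. Kronecker products of many factors, and Toeplitz matrices over $\mathbb{R}$, $\mathbb{C}$ and fields of positive characteristic, are non-rigid without any extension.

Two questions are not answered here. First, our separation is at a fixed linear rank. It does not give a family that is Valiant-rigid over $F$ but not over an extension. Lemma~\ref{lem:descent} and Proposition~\ref{prop:sparse} show that, over a perfect field, such a family would need both unbounded degree and unbounded sparsity. Second, we do not know whether Toeplitz matrices are non-rigid over $\mathbb{Q}$, where the required roots of unity have too large a degree.

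\appendix[Proof of Lemma~\ref{lem:factor}]
Let $M$ have order $d$, and process its rows from top to bottom. If the current row is nonzero, take its leftmost nonzero entry as a pivot. Clear the entries to its right by adding multiples of its column to later columns. Clear the entries below it by adding multiples of its row to later rows. Earlier pivots are not disturbed. This gives $M=\Lambda\Pi U$, where $\Lambda$ is lower unitriangular, $U$ is upper unitriangular, and $\Pi$ is as required.

Call a matrix $Z$ \textit{special} if $(Z-I)^2=0$. Transposes, inverses and conjugates of special matrices are special. It therefore suffices to write $U$ as a product of four special matrices.

Let $e_{i,i+1}$ denote a matrix unit. For $b\in F^{d-1}$, put
\[
P(b)=\Bigl(I+\sum_{i\text{ odd}}b_ie_{i,i+1}\Bigr)\Bigl(I+\sum_{i\text{ even}}b_ie_{i,i+1}\Bigr).
\]
Both factors are special, and $P(b)$ is upper unitriangular with superdiagonal $b$.

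Superdiagonals add under multiplication of upper unitriangular matrices. So we can choose $b$ such that the superdiagonal of $UP(b)$ is the all-one vector $\mathbf 1$.

An upper unitriangular matrix $Y$ with superdiagonal $\mathbf 1$ satisfies $(Y-I)^{d-1}\ne0$. Hence it is similar over $F$ to a single Jordan block. It follows that $UP(b)=gP(\mathbf 1)g^{-1}$ for some $g\in\mathrm{GL}_d(F)$. Thus
\[
U=\bigl(gP(\mathbf 1)g^{-1}\bigr)\,P(b)^{-1}
\]
is a product of four special matrices.\hfill\IEEEQED

\end{document}
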